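# Global weak solutions through contact for a generalized Newtonian fluid bounded by a Koiter shell

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a three-dimensional incompressible fluid with shear-dependent viscosity of growth exponent $p>6/5$, bounded by an undamped, linearly elastic Koiter shell that moves in the normal direction. Lengeler proved that weak solutions exist until the displacement reaches the width of a tubular neighbourhood of the reference surface. We construct weak solutions that continue beyond this bound: through contact with the rigid wall, through self-contact across the fluid, and through the splitting of the fluid into several components. They are global in time for arbitrarily large data if, for instance, the container is convex and its elastic part consists of flat, spherical or circular cylindrical pieces. For a plate above a flat bottom and $p\ge2$, the contact set has zero area and dimension at most $6/(p+1)$ at every time.

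## 1. Introduction

Let $\Omega\subset\mathbb R^3$ be a bounded $C^4$ domain with outer normal $\nu$. A relatively open part $M\subset\partial\Omega$ is elastic, and $\Gamma=\partial\Omega\setminus M$ is rigid. Functions on $M$ are extended by zero. A displacement $\eta$ moves $q\in\partial\Omega$ to $\Phi_\eta(q)=q+\eta(q)\nu(q)$. We study the system of [L]:

$$
\begin{aligned}
\partial_tu+(u\cdot\nabla)u&=\operatorname{div}S(Du)-\nabla\pi+f,\qquad \operatorname{div}u=0&&\text{in the fluid},\\
u\circ\Phi_\eta&=\partial_t\eta\,\nu&&\text{on }\partial\Omega,\\
\partial_t^2\eta+K'(\eta)&=g-\nu\cdot\big((S(Du)-\pi\,\mathrm{Id})\circ\Phi_\eta\big)n_\eta&&\text{on }M.
\end{aligned}
$$

Here $Du$ is the symmetric gradient, and $n_\eta=\partial_1\Phi_\eta\times\partial_2\Phi_\eta$ in a positively oriented orthonormal frame. The energy $K(\eta)=K(\eta,\eta)$ is any continuous coercive quadratic form on $H^2_0(M)$, for example Koiter's. The map $S$ on symmetric matrices is continuous and strictly monotone, $S(0)=0$, and

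$$
|S(D)|\le c(1+|D|)^{p-1},\qquad S(D):D\ge c^{-1}|D|^p-c,\qquad 6/5<p<\infty .
$$

### Previous results

Let $\kappa$ be the largest number such that $(q,s)\mapsto q+s\nu(q)$ is a diffeomorphism on $\partial\Omega\times(-\kappa,\kappa)$. Extending the Newtonian result of Lengeler and Růžička [LR], Lengeler [L] proved that weak solutions exist until $\|\eta(t)\|_\infty$ reaches $\kappa$.

The other three-dimensional large-data theorems also stop at or before the first contact. This includes the results for plates [CDEG, G], for nonlinear Koiter shells [MS], and for Navier slip [MR]. Bukal, Kukavica, Li and Muha exclude contact for a Navier–Stokes–plate system under additional regularity assumptions [BKLM1]. They obtain global solutions when the initial energy is at most a constant times the squared mean height [BKLM2].

More is known for two-dimensional Newtonian fluids. Grandmont and Hillairet [GH] excluded contact for a damped beam. Using this, Casanova, Grandmont and Hillairet [CGH] constructed global weak solutions for the undamped beam, in a formulation that allows contact. Liu [Li] recently excluded contact for strong solutions of the undamped problem. Solutions past contact are also known for rigid bodies [SST, F] and for compressible fluids [KMT, Tr].

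### What is new

Theorem 1 below removes the bound $\kappa$ from the theorem of [L] and shows that contact across the fluid does not end the solution. Theorem 2 gives existence for all time in a class of geometries containing plates, spheres and circular tubes. No smallness, damping, contact potential or additional regularity is assumed. To my knowledge this is new even for the Navier–Stokes equations under a flat plate, where it is the three-dimensional counterpart of [CGH]. Theorem 3 bounds the size of the contact set.

As in [CGH], test functions vanish near the contact set. Thus no rebound law is imposed there beyond non-penetration and the energy inequality. I do not claim uniqueness, and I do not decide whether contact actually occurs.

There are two main new ingredients. The first is an approximation scheme in which a motion of the shell is switched off when it comes close to producing contact. It replaces the no-contact theorem on which [CGH] relies. The second is Lemma 8, which shows that test functions supported away from the contact set determine the velocity.

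The normal extension of boundary values comes from [LR]. The regularization of the stress and the use of Lipschitz truncation follow [L]. The compactness argument at fixed times is in the spirit of [RS], and Theorem 3 uses an entropy of thin-film type, as do [BF, GH].

## 2. Definitions and results

### 2.1 Configurations

Put

$$
\Lambda(q,s)=q+s\nu(q),\qquad \gamma(q,s)=\det(\mathrm{Id}+s\,d\nu_q),\qquad
\mathcal D=\{(q,s):\mathrm{Id}+s\,d\nu_q\text{ is positive definite}\}.
$$

On $\mathcal D$ the map $\Lambda$ is a local diffeomorphism with Jacobian $\gamma>0$. It need not be injective. Elements of $\partial\mathcal D$ are called *focal pairs*.

For $\eta\in C(\partial\Omega)$ let $\gamma_\eta(q)=\gamma(q,\eta(q))$ and $\Sigma_\eta=\Phi_\eta(\partial\Omega)$. Let $w_\eta(x)$ be the winding number (Brouwer degree) of $\Phi_\eta$ about $x\notin\Sigma_\eta$, so that $w_0=1_\Omega$. The fluid region is the open set

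$$U_\eta=\{x\notin\Sigma_\eta: w_\eta(x)=1\}.$$

A point $q\in\partial\Omega$ is *free* if $(q,\eta(q))\in\mathcal D$ and no other point has the same image under $\Phi_\eta$. The *contact set* $C_\eta$ is the image of the points that are not free. In particular, a tube wall that reaches its axis counts as being in contact.

We call $\eta$ *admissible* if its graph lies in $\overline{\mathcal D}$ and $w_\eta$ takes only the values $0$ and $1$. This is the non-penetration condition. We call $\eta$ *embedded* if in addition $C_\eta=\emptyset$. Every $\eta$ with $\|\eta\|_\infty<\kappa$ is embedded.

A focal pair is *thin* if it has a neighbourhood $V$ in $\partial\mathcal D$ with $\mathcal H^1(\Lambda(V))<\infty$. Planes have no focal pairs. Those of spheres and circular cylinders are thin.

An admissible $\eta$ is *tame* if:

- **(T1)** there is a continuous $\bar\eta>\eta$ on $\partial\Omega$, with graph in $\mathcal D$, such that $w_{\bar\eta}\le1$;
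- **(T2)** every focal pair on the graph of $\eta$ is thin.

Condition (T1) says that there is some room on the outer, dry side of the surface. It does not restrict contact on the fluid side. Finally, put

$$\kappa_+=\sup\{R: B_R(q+R\nu(q))\cap\Omega=\emptyset\ \text{ for all }q\in M\}\in[\kappa,\infty].$$

### 2.2 Weak solutions

Let $\eta\in H^2_0(M)$ be admissible. The vector $n_\eta$ is affine in $\nabla\eta$, lies in every $L^j$ with $j<\infty$, and satisfies $\nu\cdot n_\eta=\gamma_\eta$.

Let $\mathcal V(\eta)$ be the space of pairs $(v,\xi)\in L^2(U_\eta)^3\times L^2(M)$ with $\operatorname{div}v=0$ and $Dv\in L^p(U_\eta)$ that satisfy the no-slip condition in the form

$$
\int_{U_\eta}(v\cdot\operatorname{div}\Psi+Dv:\Psi)=\int_M\xi\,\nu\cdot(\Psi\circ\Phi_\eta)\,n_\eta
\tag{2.1}
$$

for all symmetric matrix fields $\Psi\in C^1(\mathbb R^3)$. We extend $v$ and $Dv$ by zero. Taking $\Psi=\psi\,\mathrm{Id}$ and mollifying gives

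$$
\int_{U_\eta}v\cdot\nabla\psi=\int_M\xi\,\gamma_\eta\,\psi\circ\Phi_\eta\qquad\text{for all Lipschitz }\psi .
\tag{2.2}
$$

Fix a finite exponent $r\ge\max(p,4)$ with $2r'<\min(5p/3,\,2+p/3)$. The exponent $\tilde p$ of [L] is one such choice. Let

$$Y=W^{1,\infty}(0,T;L^2(M))\cap L^\infty(0,T;H^2_0(M)).$$

This space embeds compactly into $C([0,T];W^{1,j})$ for all $j<\infty$. For $\eta\in Y$ with admissible values, put

$$Q=\{(t,x):x\in U_{\eta(t)}\},\qquad \mathcal C=\{(t,x):x\in C_{\eta(t)}\}.$$

A *test pair* $(\varphi,b)$ vanishes for $t$ near $T$ and satisfies

$$b\in H^1(0,T;L^2)\cap L^r(0,T;H^2_0),\qquad \varphi,\nabla\varphi\in L^r(Q),\qquad \partial_t\varphi\in L^2(Q),\qquad\operatorname{div}\varphi=0,$$

together with the following two conditions.

1. There is a neighbourhood $\mathcal N$ of $\mathcal C$ such that $\varphi=0$ in $\mathcal N\cap Q$, and $b(t,q)=0$ whenever $(t,\Phi_{\eta(t)}(q))\in\mathcal N$.
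2. If $q_0$ is free for $\eta(t_0)$, then for $(t,q,s)$ near $(t_0,q_0,\eta(t_0,q_0))$ with $s<\eta(t,q)$,
$$\varphi(t,\Lambda(q,s))=b(t,q)\,\frac{\gamma_{\eta(t)}(q)}{\gamma(q,s)}\,\nu(q).$$

The formula in condition 2 is the solenoidal extension of $b\nu$ along the normal lines. Write

$$
\mathcal R(\varphi,b)=\int_{U_\eta}\big(u\cdot\partial_t\varphi+(u\otimes u-S(Du)):\nabla\varphi+f\cdot\varphi\big)+\int_M(\partial_t\eta\,\partial_tb+gb)-2K(\eta,b).
$$

**Definition.** A *weak solution* on $(0,T)$ is a pair $(\eta,u)$ such that:

- $\eta\in Y$, $\eta(0)=\eta_0$, and every $\eta(t)$ is admissible;
- $u\in L^\infty(0,T;L^2)$, $Du\in L^p(Q)$, and $(u,\partial_t\eta)(t)\in\mathcal V(\eta(t))$ for a.e. $t$;
- for every test pair,

$$
\int_0^T\mathcal R(\varphi,b)\,dt=-\int_{U_{\eta_0}}u_0\cdot\varphi(0)-\int_M\eta_1\,b(0).
\tag{2.3}
$$

The convective term is finite by Lemma 6.

While $\|\eta\|_\infty<\kappa$, this is a weak solution in the sense of [L]. Indeed, $\mathcal C$ is then empty, and (2.1) is the trace condition by the Korn and trace inequalities of [L, §2]. The test functions of [L] are, by their definition, limits of test pairs. For a plate, the test pairs include all smooth solenoidal fields that vanish near the wall and are vertical near the plate, which is the class used in [CGH].

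### 2.3 Results

The data are an embedded $\eta_0\in H^2_0(M)$, a pair $(u_0,\eta_1)\in L^2(U_{\eta_0})^3\times L^2(M)$ satisfying the compatibility condition (2.2), and forces

$$f\in L^2_{\rm loc}([0,\infty);L^2(\mathbb R^3)),\qquad g\in L^2_{\rm loc}([0,\infty);L^2(M)).$$

**Theorem 1.** *Let $p>6/5$. For all such data there are $T^*\in(0,\infty]$ and a pair $(\eta,u)$ that is a weak solution on $(0,T)$ for every $T<T^*$. Each $\eta(t)$ is a uniform limit of embedded displacements. The energy $\mathcal E=\frac12\|u\|_2^2+\frac12\|\partial_t\eta\|_2^2+K(\eta)$ satisfies, for a.e. $t$,*

$$
\mathcal E(t)+\int_0^t\!\!\int S(Du):Du\le\mathcal E_0+\int_0^t\Big(\int f\cdot u+\int_Mg\,\partial_t\eta\Big),
\tag{2.4}
$$

*where $\mathcal E_0$ is the energy of the data. If $T^*<\infty$, then the uniform limit $\eta(T^*)$ exists and is not tame. In that case either $\max\eta(T^*)\ge\kappa_+$, or the graph of $\eta(T^*)$ contains a focal pair that is not thin.*

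Call a focal pair $(q,s)$ *screened* if the open segment from $q$ to $\Lambda(q,s)$ meets $\operatorname{conv}(\Omega)\setminus\overline\Omega$. This happens when the focal point lies inside a rigid core.

**Theorem 2.** *Suppose that $M\subset\partial(\operatorname{conv}\Omega)$ and that every focal pair $(q,s)$ with $q\in M$ is thin or screened. Then $T^*=\infty$ for all data and all $p>6/5$. In particular this holds if $\Omega$ is convex and each component of $M$ lies on a plane, a sphere or a circular cylinder.*

**Theorem 3.** *Suppose that $\Omega\subset\{x_3<1\}$, $M=\omega\times\{1\}$, $\omega\times(0,1)\subset\Omega$ and $\omega\times\{0\}\subset\Gamma$. Let $p\ge2$, let $a=2(p-2)/(p+4)$, and let $h=1+\eta\ge0$ be the height in the global solution constructed here. Then for every $T<\infty$,*

$$
\sup_{t\le T}\int_\omega|\log h(t)|<\infty\quad(p=2),\qquad\qquad \sup_{t\le T}\int_\omega h(t)^{-a}<\infty\quad(p>2).
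$$

*At every time, the contact set $\{h(t)=0\}$ has zero area and upper box dimension at most $6/(p+1)$.*

### 2.4 Results used without proof

Besides standard Sobolev theory, degree theory and Minty's lemma, we use the following.

**(A)** [Ga, Ch. III] On a bounded smooth domain $G$ there is a linear operator $\mathcal B_G$ (Bogovskiĭ's) with $\operatorname{div}\mathcal B_G\phi=\phi$. It is bounded from the mean-zero functions in $L^j(G)$ to $W^{1,j}_0(G)$ for $1<j<\infty$. Also, an $L^2$ field on an open set that is orthogonal to all solenoidal test fields is the gradient of an $H^1_{\rm loc}$ function.

**(B)** [Te, Ch. II] Let $BD$ be the space of $L^1$ fields whose distributional symmetric gradient $Ev$ is a finite measure. On a ball $B$ it embeds compactly into $L^1$. Moreover $\|v-R\|_{L^{3/2}(B)}\le C|Ev|(B)$ for some affine field $R$, with $C$ independent of $B$.

**(C)** [BDS], see also [L, Appendix]. Let $Q_0=J\times B$ be a space-time cylinder and $1<\sigma<\min(p,p')$. Let $v_N$ be solenoidal and bounded in $L^\infty(J;L^\sigma(B))$, with $v_N\to0$ weakly in $L^p(J;W^{1,p}(B))$ and strongly in $L^\sigma(Q_0)$. Suppose that $\partial_tv_N=\operatorname{div}(A_N+R_N)$ against solenoidal test fields, where $A_N\rightharpoonup0$ in $L^{p'}$ and $R_N\to0$ in $L^\sigma$. Let $\zeta\in C_c^\infty(\frac16Q_0)$ satisfy $1_{\frac18Q_0}\le\zeta\le1$. Then for large $i$ there are open sets $\mathcal O_{N,i}$ such that

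$$
\limsup_N|\mathcal O_{N,i}|\le c2^{-i},\qquad \limsup_N\Big|\int_{Q_0\setminus\mathcal O_{N,i}}\zeta\,A_N:\nabla v_N\Big|\le c2^{-i/p}.
$$

## 3. Patches and modes

Homotopy invariance of the degree gives

$$
w_{\eta'}(x)=w_\eta(x)\qquad\text{if }\|\eta'-\eta\|_\infty<\operatorname{dist}(x,\Sigma_\eta).
\tag{3.1}
$$

If $\eta\le\bar\eta$ have graphs in $\overline{\mathcal D}$ and $x\notin\Sigma_\eta\cup\Sigma_{\bar\eta}$, then

$$
w_{\bar\eta}(x)-w_\eta(x)=\#\{(q,s):\eta(q)<s<\bar\eta(q),\ \Lambda(q,s)=x\}.
\tag{3.2}
$$

Indeed, the linear homotopy crosses $x$ only at points of $\mathcal D$, where $\Lambda$ has local degree $+1$. Each $\Sigma_\eta$ is a null set, being the image of a graph under $\Lambda$. So for admissible $\eta$ the area formula gives

$$
\int_{U_\eta}F=\int_\Omega F+\int_{\partial\Omega}\int_0^{\eta(q)}F(\Lambda(q,s))\,\gamma(q,s)\,ds\,dq .
\tag{3.3}
$$

A *patch* $P$ consists of open discs $O\Subset O'\subset\partial\Omega$ from a fixed countable base and an interval $I=[s_0-3\delta,s_0+3\delta]$ with $s_0,\delta$ rational. We require that $\overline{O'}\times I\subset\mathcal D$ and that $\Lambda$ be injective on this set. The *cylinder* and the *lower cap* of $P$ are

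$$Z_P=\Lambda(\overline O\times I),\qquad Z_P^-=\Lambda(\overline O\times[s_0-3\delta,s_0-2\delta]).$$

We say that $P$ *fits* $\eta$ if $|\eta-s_0|<\delta$ on $\overline{O'}$ and $\Phi_\eta(\partial\Omega\setminus O')\cap Z_P=\emptyset$. This is an open condition on $\eta\in C(\partial\Omega)$.

**Lemma 4.**

*(a) A point is free if and only if it lies in the disc $O$ of a fitting patch. In particular $C_\eta$ and $\mathcal C$ are closed.*

*(b) If $\eta$ is admissible and $P$ fits $\eta$, then $U_\eta\cap Z_P$ is the part $\{s<\eta(q)\}$ of $Z_P$.*

*(c) In $C(\partial\Omega)$, the admissible displacements form a closed set and the embedded ones form an open set.*

*Proof.* (a) If $P$ fits, then $\Sigma_\eta\cap Z_P=\Phi_\eta(\overline O)$, and all points of $\overline O$ are free.

Conversely, let $q$ be free. Take a neighbourhood of $(q,\eta(q))$ in $\mathcal D$ on which $\Lambda$ is injective. It contains the graph of $\eta$ over some open $O''\ni q$. The set $\Phi_\eta(\partial\Omega\setminus O'')$ has positive distance from $\Phi_\eta(q)$. So a patch around $(q,\eta(q))$ fits if first $\delta$ and then $O'$ are chosen small.

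(b) The function $w_\eta$ is constant on each side of the graph in $Z_P$. Push $\eta$ slightly upwards inside $O$ and apply (3.2) to a point that is swept over. This shows that the lower value exceeds the upper value by one. So the values are $1$ and $0$.

(c) Closedness follows from (3.1). If $\eta$ is embedded, cover $\partial\Omega$ by the discs $O$ of finitely many fitting patches. They also fit every nearby $\eta'$. By (3.1), $w_{\eta'}=w_\eta$ outside their cylinders and on the top and bottom faces of each cylinder. Hence $w_{\eta'}$ takes only the values $0$ and $1$. ∎

For each patch fix a smooth function $\lambda$, compactly supported in the interior of $I$ and equal to $1$ for $|s-s_0|\le2\delta$. If $P$ fits $\eta$ and $b\in H^2_0(O\cap M)$, define

$$
L^P_\eta b\,(\Lambda(q,s))=\lambda(s)\,b(q)\,\frac{\gamma_\eta(q)}{\gamma(q,s)}\,\nu(q)\quad\text{in }Z_P,\qquad L^P_\eta b=0\quad\text{elsewhere}.
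$$

Then $(L^P_\eta b)\circ\Phi_\eta=b\nu$ and $\operatorname{div}L^P_\eta b=\lambda'b\gamma_\eta/\gamma$. For admissible $\eta$, the divergence inside $U_\eta$ is therefore

$$d^P_\eta b:=1_{Z_P^-}\operatorname{div}L^P_\eta b,\qquad\text{and}\qquad\int d^P_\eta b=\int_Mb\gamma_\eta .$$

For each patch with $O\cap M\ne\emptyset$, fix a countable $H^2$-dense set $\mathcal T_P\subset C_c^2(O\cap M)$ and a nonzero function $0\le\beta_P\in C^2_c(O\cap M)$. Fix also a countable family of bounded smooth domains $G$ with the following property: whenever a compact set lies in a connected open set $V$, it lies in some $G\Subset V$ of the family.

A *link* is a triple $(P,P',G)$, where $P,P'$ are such patches and $Z_P^-\cup Z_{P'}^-\subset G$. It *fits* $\eta$ if both patches fit and $\overline G\subset U_\eta$. This is again an open condition. For $b\in H^2_0(O_P\cap M)$ put

$$
\begin{gathered}
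c[\eta]=\frac{\int b\gamma_\eta}{\int\beta_{P'}\gamma_\eta},\qquad b[\eta]=b-c[\eta]\beta_{P'},\\
\varphi[\eta]=L^P_\eta b-c[\eta]L^{P'}_\eta\beta_{P'}-\mathcal B_G\big(d^P_\eta b-c[\eta]d^{P'}_\eta\beta_{P'}\big).
\end{gathered}
\tag{3.4}
$$

Then $\operatorname{div}\varphi[\eta]=0$ in $U_\eta$ and $\varphi[\eta]\circ\Phi_\eta=b[\eta]\nu$. The support of $\varphi[\eta]$ lies in the fixed compact set $Z_P\cup Z_{P'}\cup\overline G$, which does not meet $C_\eta$.

A *boundary mode* is the map $\eta\mapsto(\varphi[\eta],b[\eta])$ given by a link and some $b\in\mathcal T_P$. There are countably many boundary modes, and we enumerate them as $(\varphi_j,b_j)$. An *interior mode* is a pair $(\psi,0)$ with $\psi\in C_c^\infty(\mathbb R^3)^3$ solenoidal. It fits $\eta$ if $\operatorname{supp}\psi\subset U_\eta$.

Suppose a link fits $\eta(t)$ for all $t$ in a compact interval $J$, where $\eta\in Y$. The explicit formulas, (A), and the embedding $H^2\subset W^{1,r}\cap L^\infty$ give two facts.

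- **(M1)** Applied at each time, (3.4) is a bounded linear map from $H^1(J;L^2)\cap L^r(J;H^2_0(O_P\cap M))$ into pairs with the norms of a test pair.
- **(M2)** If $b$ is fixed and $\eta_N\to\eta$ weakly-$*$ in $Y$, then $\varphi[\eta_N]\to\varphi[\eta]$ in $C(J;W^{1,r}(\mathbb R^3))$ and $c[\eta_N]\to c[\eta]$ in $C(J)$. Their time derivatives converge weakly-$*$ in $L^\infty(J;L^2)$ and $L^\infty(J)$, respectively.

## 4. Velocity fields in the presence of contact

In this section all displacements are admissible and belong to $H^2_0(M)$. Write

$$[v,\xi]=\|v\|_2+\|Dv\|_p+\|\xi\|_2 .$$

By (2.1), if $(v,\xi)\in\mathcal V(\eta)$, then the extension of $v$ by zero lies in $BD(\mathbb R^3)$, and

$$
|Ev|(\mathbb R^3)\le\|Dv\|_1+\|\xi\|_2\|n_\eta\|_2 .
\tag{4.1}
$$

**Lemma 5 (stability).** *Let $\eta_N\rightharpoonup\eta$ in $H^2$, and let $(v_N,\xi_N)\in\mathcal V(\eta_N)$ with $[v_N,\xi_N]$ bounded. Then a subsequence converges weakly in $L^2\times L^2$ to an element of $\mathcal V(\eta)$, and along it $v_N$ converges strongly in $L^1$.*

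*Proof.* Strong convergence follows from (4.1) and (B). By (3.1), on each compact set disjoint from the null set $\Sigma_\eta$ we have $1_{U_{\eta_N}}=1_{U_\eta}$ for large $N$. So the weak limit $v$ vanishes outside $U_\eta$, and $Dv_N\rightharpoonup Dv$. Since $n_{\eta_N}\to n_\eta$ in $L^2$, we can pass to the limit in (2.1). ∎

**Lemma 6 (integrability).** *Let $2<m<3$ with $1/m\ge1/p-1/3$. Let $\chi\in C^1_c(\mathbb R^3)$, and let $\mathcal K\subset\mathcal D$ be compact. Suppose that $(q,\eta(q))\in\mathcal K$ whenever $\chi(\Phi_\eta(q))\neq0$. Then*

$$\|\chi v\|_m\le C\,[v,\xi]\qquad\text{for all }(v,\xi)\in\mathcal V(\eta),$$

*where $C$ depends on $\eta$ only through a bound for $\|\eta\|_{H^2}$.*

*Proof.* Let $B$ be a large ball and $\phi\in C_c^\infty(B)^3$. Let $y$ be the Newtonian potential with $\Delta y=\phi$, and set $\Psi=2Dy-(\operatorname{div}y)\mathrm{Id}$. Then $\operatorname{div}\Psi=\phi$ and $\|\Psi\|_{W^{1,m'}(B)}\le C\|\phi\|_{m'}$. Inserting $\chi\Psi$ in (2.1) gives

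$$
\int\chi v\cdot\phi=-\int v\cdot\Psi\nabla\chi-\int\chi\,Dv:\Psi+\int_M\xi\,\nu\cdot\big((\chi\Psi)\circ\Phi_\eta\big)n_\eta .
$$

The first two terms are controlled because $W^{1,m'}(B)\subset L^2\cap L^{p'}$.

For the third, put $j=2m'/(3-m')>2$. On a compact neighbourhood of $\mathcal K$ in $\mathcal D$, the map $\Lambda$ has bounded multiplicity and Jacobian bounded below. Integration along short normal segments therefore gives

$$
\int_M|(\chi\Psi)\circ\Phi_\eta|^j\le C\int_B\big(|\Psi|^j+|\Psi|^{j-1}|\nabla\Psi|\big)\le C\|\Psi\|_{W^{1,m'}(B)}^j ,
$$

since $(j-1)m$ is the Sobolev exponent of $m'$. As $\xi\in L^2$ and $n_\eta$ lies in every $L^i$ with $i<\infty$, Hölder's inequality and duality finish the proof. ∎

Interpolating between $L^\infty(L^2)$ and $L^p(L^m)$ gives the space-time exponent $\min\{m,\,2+p(1-2/m)\}$. By the choice of $r$, this exceeds $2r'$ for a suitable $m$. Hence:

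$$
\text{on compact sets disjoint from }\mathcal C,\text{ the energy bounds control }u\text{ in }L^{\sigma_0}\text{ for some }\sigma_0>2r'.
\tag{4.2}
$$

If $\eta_N\to\eta$ uniformly and the energy bounds are uniform, this estimate is uniform for large $N$.

**Lemma 7 (cutting off the contact set).** *Let $\eta$ be tame and $(v,\xi)\in\mathcal V(\eta)$. For $0<\theta<1/2$ there are Lipschitz functions $\zeta_\theta:\mathbb R^3\to[0,1]$ that vanish near $C_\eta$, equal $1$ at distance more than $6\theta$ from $C_\eta$, and satisfy*

$$\int|v|\,|\nabla\zeta_\theta|\to0\qquad\text{as }\theta\to0 .$$

*Proof.* Write $U=U_\eta$. We first show that $U$ has density zero at most contact points.

Since $\nabla\eta\in W^{1,3/2}$, every point outside a set of dimension at most $1/2$ is an $L^6$-Lebesgue point of $\nabla\eta$ [EG, §§4.7–4.8]. By Morrey's inequality, $\eta$ is differentiable at such points. The map $\Phi_\eta$ is $3/4$-Hölder, so the image of the exceptional set is $\mathcal H^1$-null.

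Let $C_0\subset C_\eta$ consist of the contact points that are images of a focal point or of a point of non-differentiability. By (T2) and compactness, $\mathcal H^1(C_0)<\infty$.

A point $x\in C_\eta\setminus C_0$ has two distinct non-focal preimages $q_1,q_2$ at which $\eta$ is differentiable. Take small disjoint neighbourhoods $O_i\ni q_i$ and a small $\varepsilon<\min(\bar\eta-\eta)$, with $\bar\eta$ as in (T1). Each set

$$A_i=\Lambda\{(q,s):q\in O_i,\ \eta(q)<s<\eta(q)+\varepsilon\}$$

has density $1/2$ at $x$. By (3.2), $1_{A_1}+1_{A_2}+1_U\le w_{\bar\eta}\le1$ almost everywhere. So $U$ has density $0$ at $x$.

Next let $B$ be a ball of radius $\rho$ with $|U\cap B|\le\theta|B|$. Then $v$ vanishes on at least half of $B$. An affine field is controlled on $B$ by its norm on any subset of half the measure. So (B) gives $\|v\|_{L^{3/2}(B)}\le C|Ev|(B)$, and Hölder's inequality yields

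$$
\frac1\rho\int_B|v|\le C\theta^{1/3}|Ev|(B).
\tag{4.3}
$$

Let $\mu$ be the sum of $|Ev|$ and Lebesgue measure on a large ball. For each $x\in C_\eta\setminus C_0$ choose a ball $B$ centred at $x$, of radius less than $\theta$, such that

$$|U\cap6B|\le\theta|6B|,\qquad \mu(6B)\le6^4\mu(B).$$

The second condition holds for arbitrarily small radii, because $\mu(B_\rho(x))\ge c\rho^3$.

Cover $C_0$ by open balls $B_i'$ centred on $C_0$, with radii $\rho_i'<\theta$ and $\sum\rho_i'\le2\mathcal H^1(C_0)+1$. From all the balls chosen, take a finite subcover of $C_\eta$. By Vitali's lemma, the balls of the first kind in this subcover are covered by the triples of a disjoint subfamily $(B_i)$.

Take standard cutoffs equal to $1$ on $3B_i$ and supported in $6B_i$, and cutoffs equal to $1$ on $B_i'$ and supported in $2B_i'$. Let $1-\zeta_\theta$ be their maximum. By (4.3),

$$
\int|v||\nabla\zeta_\theta|\le C\theta^{1/3}\sum_i\mu(B_i)+C\|v\|_{L^2(\bigcup2B_i')}\Big(\sum_i\rho_i'\Big)^{1/2}.
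$$

The first sum is at most $\mu(\mathbb R^3)$, and $|\bigcup2B_i'|\le C\theta^2$. So both terms tend to zero. ∎

**Lemma 8 (the modes determine the velocity).** *Let $\eta$ be tame and $(v,\xi)\in\mathcal V(\eta)$. Suppose that*

$$\int v\cdot\varphi+\int_M\xi\,b=0$$

*for every mode $(\varphi,b)$ that fits $\eta$. Then $v=0$, and $\xi=0$ at almost every free point.*

*Proof.* **Step 1: a potential and its boundary condition.** The interior modes and (A) give $v=\nabla\pi$ in $U=U_\eta$. The function $\pi$ is harmonic, hence smooth.

In a fitting patch, $\pi$ is bounded on the lower cap and $\nabla\pi\in L^2$. So the limit

$$\pi^*(q)=\lim_{s\uparrow\eta(q)}\pi(\Lambda(q,s))$$

exists almost everywhere and belongs to $L^2(O)$. Integration by parts in $s$ gives

$$\int_Uv\cdot L^P_\eta b=\int_M\pi^*b\gamma_\eta-\int\pi\,d^P_\eta b .$$

Also $\int v\cdot\mathcal B_G\phi=-\int\pi\phi$. So for a boundary mode the hypothesis becomes

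$$
\int_M(\gamma_\eta\pi^*+\xi)\,(b-c[\eta]\beta_{P'})=0 .
\tag{4.4}
$$

Consider a component of $U$ that contains the lower cap of a fitting patch whose disc meets $M$. Fix one such patch $P'$. Add a constant to $\pi$ on this component so that $\int(\gamma_\eta\pi^*+\xi)\beta_{P'}=0$. Every such patch with lower cap in this component can be joined to $P'$ by a fitting link. Therefore (4.4) yields

$$
\xi=-\gamma_\eta\pi^*\qquad\text{at almost every free point of }M.
\tag{4.5}
$$

**Step 2: Green's formula.** We claim that (2.2) holds for $\psi=\zeta_\theta\arctan\pi$, with boundary value $(\zeta_\theta\circ\Phi_\eta)\arctan\pi^*$.

The compact set $\overline U\cap\operatorname{supp}\zeta_\theta$ is covered by $U$ and the interiors of finitely many fitting cylinders. Split $\psi$ by a subordinate partition of unity. The piece supported in $U$ is Lipschitz, so (2.2) applies to it.

Write a piece supported in a cylinder as $\tilde\psi(q,s)$, defined for $s<\eta(q)$. Its translate $\tilde\psi(q,s-\varepsilon)$ is locally Lipschitz on $\{s<\eta(q)+\varepsilon\}$. After a cutoff above the graph it is allowed in (2.2). As $\varepsilon\to0$, the gradients converge in $L^2(U)$ and the boundary values converge boundedly almost everywhere. This proves the claim.

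**Step 3: conclusion.** By Step 2 and (4.5),

$$
\int_U\zeta_\theta\frac{|v|^2}{1+\pi^2}+\int_U(\arctan\pi)\,v\cdot\nabla\zeta_\theta=-\int_M(\zeta_\theta\circ\Phi_\eta)\,\gamma_\eta^2\,\pi^*\arctan\pi^*\le0 .
$$

The second integral tends to zero by Lemma 7. Hence $v=0$. Now (2.2), applied to functions supported in a fitting cylinder, gives $\xi=0$ at almost every free point. ∎

## 5. Approximate solutions

Choose embedded $\eta_0^N\in C_c^2(M)$ with $\eta_0^N\to\eta_0$ in $H^2$. This is possible by Lemma 4(c). Fix $N$, put

$$S_N(D)=S(D)+N^{-1}|D|^{r-2}D,$$

and let $\mathcal R_N$ be $\mathcal R$ with $S_N$ in place of $S$. We construct a solution on $[0,N]$ in steps $[t_k,t_{k+1}]$, where $t_k=k\tau$. The step length $\tau$ is fixed below.

Let $z=(\psi,\alpha)\in L^2(\mathbb R^3)^3\times\mathbb R^N$, where $\alpha_j=0$ unless mode $j$ fits $\eta$. Define

$$
\mathbf u_\eta z=\psi+\sum_j\alpha_j\varphi_j[\eta],\qquad \mathbf b_\eta z=\sum_j\alpha_jb_j[\eta],
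$$

$$
m_\eta(z,\tilde z)=\int_{U_\eta}\mathbf u_\eta z\cdot\mathbf u_\eta\tilde z+\int_M\mathbf b_\eta z\,\mathbf b_\eta\tilde z+\frac1N\,\alpha\cdot\tilde\alpha .
$$

### 5.1 The problem on one step

Suppose that $\eta^k=\eta(t_k)\in C_c^2(M)$ is embedded. Call a boundary mode $j\le N$ *active* if it fits every $\eta$ with $\|\eta-\eta^k\|_\infty\le1/N$. Let $A_k$ be the set of active indices, and let

$$\Omega_k=\{x\in U_{\eta^k}:\operatorname{dist}(x,\Sigma_{\eta^k})>2/N\}.$$

Let $W_k$ be the closure in $W_0^{1,r}(\Omega_k)$ of the solenoidal test fields. Put $V_k=W_k\times\mathbb R^{A_k}$, and let $H_k$ be the closure of $V_k$ in $L^2\times\mathbb R^N$.

Let $F_k$ be the finite-dimensional span of the functions $b$ and $\beta_{P'}$ that occur in the active modes, and set

$$X_k=\{\eta\in\eta^k+F_k:\|\eta-\eta^k\|_\infty\le1/N\}.$$

*Every $\eta\in X_k$ is embedded.* Indeed, the points in the discs of active patches are free. The remaining points have not moved, so they are non-focal and have distinct images. Thus all points are free. Within the convex set $X_k$, admissibility is then both open and closed by Lemma 4(c), and it holds at $\eta^k$.

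By (3.1), $\overline{\Omega_k}\subset U_\eta$ for $\eta\in X_k$. The forms $m_\eta$ are uniformly bounded and coercive on $H_k$. By (3.3) and (3.4), the associated operators $\mathbb M_\eta$ are $C^1$ in $\eta\in X_k$ in the operator norm.

On $[t_k,t_{k+1}]$ we solve, with $u=\mathbf u_\eta z$,

$$
\partial_t\eta=\mathbf b_\eta z,\qquad \frac d{dt}m_\eta(z,\tilde z)=\mathcal R_N(\mathbf u_\eta\tilde z,\mathbf b_\eta\tilde z)\quad\text{for all }\tilde z\in V_k .
\tag{5.1}
$$

The initial value $z(t_k+)\in H_k$ is defined by

$$
m_{\eta^k}(z(t_k+),\tilde z)=m_{\eta^k}(z(t_k-),\tilde z)\quad\text{for all }\tilde z\in H_k .
\tag{5.2}
$$

The right side makes sense because the modes of the previous step still fit $\eta^k$. For $k=0$ we take $\eta^0=\eta_0^N$ and replace the right side by

$$\int_{U_{\eta^0}}u_0\cdot\mathbf u_{\eta^0}\tilde z+\int_M\eta_1\,\mathbf b_{\eta^0}\tilde z.$$

By the Cauchy–Schwarz inequality, (5.2) does not increase the energy

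$$\mathcal E_N=\tfrac12m_\eta(z,z)+K(\eta),$$

and $\mathcal E_N(0+)\le\mathcal E_0+o(1)$.

### 5.2 Solving (5.1)

**Galerkin solutions.** Take increasing finite-dimensional spaces $V^\ell\subset V_k$ that contain $\{0\}\times\mathbb R^{A_k}$ and have dense union. Project $z(t_k+)$ onto $V^\ell$ orthogonally with respect to $m_{\eta^k}$. Carathéodory's theorem gives a local solution $(\eta^\ell,z^\ell)$ of (5.1) with $V^\ell$ in place of $V_k$.

Drop the index $\ell$ for the moment. Let a dot denote differentiation through $\eta(t)$ only. By (3.3),

$$
\tfrac12\dot m(z,z)=\int_{U_\eta}u\cdot\dot{\mathbf u}z+\int_M\partial_t\eta\,\dot{\mathbf b}z+\frac12\int_M(\partial_t\eta)^3\gamma_\eta .
$$

By Gauss' theorem, the last term equals $\int_{U_\eta}u\otimes u:\nabla u$. Moreover

$$\frac d{dt}\,\tfrac12m_\eta(z,z)=\langle(\mathbb M_\eta z)',z\rangle-\tfrac12\dot m(z,z).$$

Hence (5.1) gives

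$$
\frac d{dt}\mathcal E_N=-\int_{U_\eta}S_N(Du):Du+\int_{U_\eta}f\cdot u+\int_Mg\,\partial_t\eta .
\tag{5.3}
$$

Combine this with the energy inequality on the earlier steps. Gronwall's lemma bounds $\mathcal E_N$ on $[0,N]$ independently of $\tau$, $k$ and $\ell$.

We have $|\alpha|^2\le2N\mathcal E_N$. Each $c[\eta]$ in (3.4) is bounded uniformly over all $\eta$ that its link fits. So $\|\partial_t\eta\|_\infty\le C_N$, with $C_N$ independent of $\tau,k,\ell$. Fix $\tau$ with $\tau C_N<1/N$ and $N/\tau\in\mathbb N$. Then $\eta^\ell$ stays in $X_k$, and the Galerkin solution exists on the whole step.

**The limit $\ell\to\infty$.** By (5.3) and Korn's inequality in $W^{1,r}_0$, the sequence $z^\ell$ is bounded in $L^\infty(H_k)\cap L^r(V_k)$. Since $2r'<r$, the right side of (5.1) is bounded in $L^{r'}(V_k')$.

By the Arzelà–Ascoli theorem, along a subsequence $\eta^\ell\to\eta$ uniformly in $X_k$, and $\mathbb M_{\eta^\ell}z^\ell$ converges weakly in $H_k$, uniformly in time. Therefore $z^\ell(t)\rightharpoonup z(t)$ for every $t$, the limit $z$ is weakly continuous, and $\alpha^\ell\to\alpha$ uniformly.

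The embedding $W_k\subset L^2$ is compact. So $u^\ell\to u$ in $L^2$ in space-time, and by interpolation in $L^{2r'}$. Extend $Du^\ell$ by zero outside $U_{\eta^\ell}$, and let $\overline S$ be the weak $L^{r'}$ limit of $S_N(Du^\ell)$. We obtain (5.1) with $\overline S$ in place of $S_N(Du)$. Write this equation as $(\mathbb M z)'=F$, where $F\in L^{r'}(V_k')$.

**Identification of $\overline S$.** For almost all $s<t$,

$$
m_{\eta(t)}(z(t),z(t))-m_{\eta(s)}(z(s),z(s))=\Big\langle\int_s^tF,\,z(t)+z(s)\Big\rangle-(m_{\eta(t)}-m_{\eta(s)})(z(t),z(s)).
$$

Divide by $t-s$ and let $t-s\to0$. This gives

$$\frac d{dt}m_\eta(z,z)=2\langle F,z\rangle-\dot m(z,z)$$

in distributions. So (5.3) holds in distributions with $\overline S$ in place of $S_N(Du)$. Weak continuity of $z$ at $t_k$ then gives, for a.e. $t$,

$$
\mathcal E_N(t)+\int_{t_k}^t\!\int\overline S:Du\ \ge\ \mathcal E_N(t_k+)+\int_{t_k}^t\Big(\int_{U_\eta} f\cdot u+\int_Mg\,\partial_t\eta\Big).
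$$

Compare this with the Galerkin identity (5.3) and use lower semicontinuity of the energy. We find

$$\limsup_\ell\int_{t_k}^t\!\int S_N(Du^\ell):Du^\ell\le\int_{t_k}^t\!\int\overline S:Du .$$

Minty's lemma gives $\overline S=S_N(Du)$.

By monotonicity and lower semicontinuity, the integrated form of (5.3) holds as an inequality "$\le$" from $t_k$ to every $t\le t_{k+1}$. Also $\eta(t_{k+1})\in X_k$ is embedded. This completes the step.

We denote the resulting solution on $[0,N]$ by $(\eta_N,z_N)$, and put $u_N=1_{U_{\eta_N}}\mathbf u_{\eta_N}z_N$. By Gauss' theorem, $(u_N,\partial_t\eta_N)(t)\in\mathcal V(\eta_N(t))$ for a.e. $t$.

## 6. Proofs of Theorems 1 and 2

### Step 1. Weak limits

Fix $T<\infty$. The energy inequality bounds $\eta_N$ in $Y$, $u_N$ in $L^\infty(L^2)$ and $Du_N$ in $L^p$. It also gives

$$
N^{-1}|Du_N|^{r-1}\to0\ \text{ in }L^{r'},\qquad N^{-1}|\alpha_N|\to0\ \text{ uniformly}.
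\tag{6.1}
$$

Pass to a diagonal subsequence such that, for every $T$:

- $\eta_N\to\eta$ weakly-$*$ in $Y$ and uniformly;
- $u_N\to u$ weakly-$*$ in $L^\infty(L^2)$;
- $Du_N\rightharpoonup Du$ in $L^p$, and $S(Du_N)\rightharpoonup\overline S$ in $L^{p'}$.

Every $\eta(t)$ is admissible by Lemma 4(c). The argument of Lemma 5, applied after integration against functions of time, shows that $u$ and $\overline S$ vanish outside $Q$ and that $(u,\partial_t\eta)(t)\in\mathcal V(\eta(t))$ for a.e. $t$.

Embedded displacements are tame: take $\bar\eta=\eta+\varepsilon$ and use Lemma 4(c). Tameness is an open condition among admissible displacements, because the focal pairs that are not thin form a closed set. Put

$$T^*=\inf\{t:\eta(t)\text{ is not tame}\}.$$

Then $T^*>0$, and $\eta(T^*)$ is not tame if $T^*<\infty$. From now on $T<T^*$.

### Step 2. The equation for a fixed mode

Suppose that a mode $(\varphi,b)$ fits $\eta(t)$ for all $t$ in a compact interval $J\subset[0,T]$. Fitting is an open condition and $\eta_N\to\eta$ uniformly. So for large $N$ the corresponding vector $\tilde z$ belongs to $V_k$ on every step that meets $J$.

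By (5.2), the function $m_{\eta_N}(z_N,\tilde z)$ has no jumps on $J$. Thus (5.1) holds for this $\tilde z$ on all of $J$. Its right side is bounded in $L^{r'}(J)$, by (M2), (4.2) and (6.1). Hence the functions $m_{\eta_N}(z_N,\tilde z)$ are equicontinuous. They converge weakly, so they converge uniformly. Using (M2) and (6.1) again, we obtain

$$
\int(u_N-u)(t)\cdot\varphi[\eta(t)]+\int_M(\partial_t\eta_N-\partial_t\eta)(t)\,b[\eta(t)]\to0
\tag{6.2}
$$

for a.e. $t\in J$.

There are countably many boundary modes. By $L^2$-density, countably many interior modes suffice. So for almost every $t$, (6.2) holds for all modes that fit $\eta(t)$.

### Step 3. Strong convergence

Fix such a time $t$ and a number $R$. Consider any subsequence along which $\|Du_N(t)\|_p\le R$. By Lemma 5, a further subsequence of $(u_N,\partial_t\eta_N)(t)$ converges to some $(v,\xi)\in\mathcal V(\eta(t))$.

By (6.2), Lemma 8 applies to $(v-u(t),\,\xi-\partial_t\eta(t))$. So $v=u(t)$, and $\xi=\partial_t\eta(t)$ at almost every free point. It follows that

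$$1_{\{\|Du_N(t)\|_p\le R\}}\,\|u_N(t)-u(t)\|_1\to0\qquad\text{for a.e. }t.$$

The norms $\|u_N(t)-u(t)\|_1$ are uniformly bounded. The times at which $\|Du_N(t)\|_p>R$ have measure at most $CR^{-p}$. Therefore $u_N\to u$ in $L^1$, and by (4.2),

$$
u_N\to u\quad\text{in }L^{2r'}\text{ on compact sets disjoint from }\mathcal C .
\tag{6.3}
$$

The same argument shows that, if a patch $P$ fits $\eta(t)$ for all $t\in J$, then

$$
\int_M\partial_t\eta_N\,\beta_P\to\int_M\partial_t\eta\,\beta_P\quad\text{in }L^2(J).
\tag{6.4}
$$

### Step 4. The stress

Let $Q_0\Subset Q$ be a cylinder. For large $N$, Step 2 shows that

$$\partial_tu_N=\operatorname{div}\big(S_N(Du_N)-u_N\otimes u_N\big)$$

against all solenoidal test fields in $Q_0$. The limit $u$ satisfies the same equation with $\overline S-u\otimes u$ on the right. By Korn's inequality on a ball, (6.1) and (6.3), we may apply (C) with

$$v_N=u_N-u,\qquad A_N=S(Du_N)-\overline S,\qquad R_N=N^{-1}|Du_N|^{r-2}Du_N-u_N\otimes u_N+u\otimes u .$$

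Put $e_N=(S(Du_N)-S(Du)):(Du_N-Du)\ge0$. Since $\nabla v_N\rightharpoonup0$ in $L^p(Q_0)$,

$$
\limsup_N\int_{Q_0\setminus\mathcal O_{N,i}}\zeta e_N\le c2^{-i/p}+C\limsup_N\|\overline S-S(Du)\|_{L^{p'}(\mathcal O_{N,i})}.
$$

The right side and $\limsup_N|\mathcal O_{N,i}|$ tend to zero as $i\to\infty$. So $e_N\to0$ in measure on $\frac18Q_0$.

Strict monotonicity and continuity of $S$ then give $Du_N\to Du$ in measure there [DM]. Such cylinders cover $Q$ up to a null set. Hence $\overline S=S(Du)$. Fatou's lemma and weak lower semicontinuity now give (2.4).

### Step 5. The limit equation for modes

Take a mode and an interval $J$ as in Step 2. Multiply (5.1) by a smooth function $\vartheta(t)$ supported in $J\cap[0,T)$, where $\vartheta(0)\neq0$ is allowed, and integrate in time.

The fluid terms converge by (M2), (6.1), (6.3) and Step 4. The elastic term converges because $b[\eta_N]\to b[\eta]$ in $C(J;H^2)$. The term coming from the inertia of the shell is

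$$-\int\vartheta\;\frac d{dt}c[\eta_N]\,\Big(\int_M\partial_t\eta_N\,\beta_{P'}\Big)dt,$$

and it converges by (M2) and (6.4). The initial term converges by the definition of $z_N(0+)$. Thus (2.3) holds for $(\vartheta\varphi[\eta],\vartheta b[\eta])$.

By (M1), (4.2) and density, (2.3) extends to two classes of pairs, localized in time to $J$:

- pairs (3.4) with time-dependent $b\in H^1(J;L^2)\cap L^r(J;H^2_0(O_P\cap M))$;
- test pairs $(\psi,0)$ supported in $J\times A$, where $A$ is compact and $A\subset U_{\eta(t)}$ for all $t\in J$.

### Step 6. General test pairs

Let $(\varphi,b)$ be a test pair. By a partition of unity in time, it suffices to treat it on a sufficiently short interval $J$ around a given time $t_0$.

For $t\in J$, the function $b(t)$ is supported in a fixed compact set of points that are free for $\eta(t_0)$. Cover this set by finitely many patches $P_i$ that fit $\eta(t_0)$. A partition of unity on $\partial\Omega$ gives $b=\sum b^i$ with $b^i(t)\in H^2_0(O_{P_i}\cap M)$. Discard the patches whose discs do not meet $M$.

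Group the patches according to the component of $U_{\eta(t_0)}$ that contains their lower cap. In each group, link all patches to one reference patch. Shrink $J$ so that these links fit $\eta(t)$ for all $t\in J$.

By conditions 1 and 2, the field $\psi=\varphi-\sum L^{P_i}_\eta b^i$ on $Q$ vanishes near $\{t_0\}\times\Sigma_{\eta(t_0)}$. After shrinking $J$ again, it is supported in a fixed compact subset of $U_{\eta(t_0)}$. Integrate the identity $\operatorname{div}\psi=-\sum d^{P_i}_\eta b^i$ over a component of $U_{\eta(t_0)}$. This gives

$$\sum_{i\text{ in one group}}\ \int_Mb^i\gamma_\eta=0 .$$

Hence the terms containing $\beta_{P'}$ in $b^i[\eta]$, and their liftings, cancel when the pairs (3.4) are summed over a group. Consequently $(\varphi,b)$ is the sum of the pairs (3.4) built from the $b^i$ and a pair of the second class in Step 5. This proves (2.3).

### Step 7. When tameness holds

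Let $\eta$ be admissible and vanish on $\Gamma$. Suppose $\max\eta<\kappa_+$, and put $\bar\eta=\max(\eta,0)+\varepsilon$ with $\varepsilon$ small.

At every $q\in\partial\Omega$ there is an exterior tangent ball of radius greater than $\bar\eta(q)$. So for $0<s\le\bar\eta(q)$ we have $(q,s)\in\mathcal D$, and $q$ is the unique point of $\overline\Omega$ nearest to $\Lambda(q,s)$. By (3.2), applied to $0\le\bar\eta$, we get $w_{\bar\eta}\le1$. Thus (T1) holds. This completes the proof of Theorem 1. ∎

Under the hypotheses of Theorem 2 we have $\kappa_+=\infty$, so (T1) always holds. It remains to show that the graph of an admissible $\eta$ contains no screened focal pair.

Suppose it does. Then $x=\Lambda(q,s)$ lies in the open set $\operatorname{conv}(\Omega)\setminus\overline\Omega$ for some $q\in M$ and $\eta(q)<s<0$. By (3.2), $w_{\min(\eta,0)}\le-1$ almost everywhere near $x$. The outward normal rays from $M$ do not meet $\operatorname{conv}\Omega$. So (3.2) also gives $w_\eta=w_{\min(\eta,0)}$ almost everywhere near $x$. This contradicts admissibility.

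Thus every $\eta(t)$ is tame, and $T^*=\infty$. This proves Theorem 2. ∎

## 7. Proof of Theorem 3

### The entropy estimate

We work with the approximate solutions on $[0,T]$ and omit the index $N$. Constants do not depend on $N$.

The function $h=1+\eta$ is $C^2$ and equals $1$ near $\partial\omega$. It does not vanish, because $\eta$ is embedded. So $0<h\le C$. By (3.2), the column

$$\Pi=\{(x',x_3):x'\in\omega,\ 0<x_3<h(x')\}$$

lies in the fluid. We have $u=0$ on its bottom and $u=\partial_th\,e_3$ on its top. Also $\int_\omega\partial_th=0$ by (2.2).

Integration by parts gives an inequality of Lions–Villani type [LV]:

$$
\int_\omega\frac{|\nabla h|^4}{h^2}=\int_\omega\frac{\operatorname{div}(|\nabla h|^2\nabla h)}{h}\le C\int_\omega|\nabla^2h|\frac{|\nabla h|^2}h .
$$

Hence $k:=|\nabla h|^2/h+|\nabla^2h|$ satisfies $\|k\|_2\le C\|\nabla^2h\|_2\le C$.

Let $\Theta(h)=h^{-a}$ if $p>2$. If $p=2$, so that $a=0$, let $\Theta(h)=-\log h$. Put $y=\nabla(\Theta'(h))$, a horizontal field with compact support in $\omega$. By incompressibility,

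$$\frac d{dt}\int_\omega\Theta(h)=\int_\omega(\Theta'(h)-\Theta'(1))\,\partial_th=\int_\Pi u\cdot y .$$

The symmetric matrix $\Psi=(x_3-h)(y\otimes e_3+e_3\otimes y)$ vanishes on the top of $\Pi$. Its divergence is $y+e_3\operatorname{div}_{x'}((x_3-h)y)$. Therefore

$$
\int_\Pi u\cdot y=-\int_\Pi Du:\Psi-\int_\Pi u_3\operatorname{div}_{x'}\big((x_3-h)y\big).
$$

Put $d(x')=\big(\int_0^h|Du|^p\,dx_3\big)^{1/p}$. Since $\partial_3u_3$ is an entry of $Du$,

$$|u_3|\le\int_0^h|Du|\,dx_3\le h^{1-1/p}d .$$

Moreover

$$h|y|\le Ch^{-a-1/2}k^{1/2},\qquad h|\nabla h||y|+h^2|\operatorname{div}y|\le Ch^{-a}k .$$

Combining these estimates gives

$$
\Big|\frac d{dt}\int_\omega\Theta(h)\Big|\le C\int_\omega d\,\Big(k^{1/2}h^{\frac12-\frac1p-a}+k\,h^{1-\frac1p-a}\Big).
$$

Our choice of $a$ satisfies

$$\tfrac12-\tfrac1p-a=-a\big(\tfrac34-\tfrac1p\big),\qquad 1-\tfrac1p-a\ge-a\big(\tfrac12-\tfrac1p\big).$$

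Apply Hölder's inequality with $d\in L^p$, $k^{1/2}\in L^4$ and $k\in L^2$, and use $h\le C$. This yields

$$
\Big|\frac d{dt}\int_\omega\Theta(h)\Big|\le C\|Du\|_p\Big(1+\int_\omega h^{-a}\Big).
$$

The initial heights are bounded below uniformly in $N$. So Gronwall's lemma bounds $\int\Theta(h_N(t))$ uniformly for $t\le T$. Since $h_N\to h$ uniformly, Fatou's lemma gives the stated bounds at every time. In particular $\{h(t)=0\}$ has zero area.

### The dimension bound

We may assume $p>2$. Fix $t$, and let $B_1,\dots,B_n\subset\omega$ be disjoint discs of small radius $\rho$ centred at zeros of $h$. Put $\varepsilon_i=\int_{B_i}|\nabla^2h|^2$.

On $B_i$, the function $h$ differs from an affine function by at most $C\rho\,\varepsilon_i^{1/2}$. Since $h\ge0$ and $h$ vanishes at the centre, this affine function is itself bounded by $C\rho\,\varepsilon_i^{1/2}$ on $B_i$. So $h\le C\rho\,\varepsilon_i^{1/2}$ on $B_i$.

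We have $\sum\varepsilon_i\le C$. By convexity,

$$
C\ge\int_\omega h^{-a}\ge c\,\rho^{2-a}\sum_{i=1}^n\varepsilon_i^{-a/2}\ge c\,\rho^{2-a}\,n^{1+a/2}.
$$

Hence $n\le C\rho^{-2(2-a)/(2+a)}=C\rho^{-6/(p+1)}$. This is the claimed bound on the upper box dimension. ∎
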